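# Langton's criterion on algebraic stacks and the existence of proper moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in characteristic 0 an algebraic stack of finite type with affine diagonal has a proper good moduli space if and only if three conditions hold: limits exist, any two limits of a general point differ by a chain of elementary modifications, and any two filtrations of a geometric point commute. In particular, Θ-reductivity can be omitted from the existence theorem of Alper, Halpern-Leistner and Heinloth for proper moduli spaces, and S-completeness can be tested on a dense open substack. We apply this to the semistable points of a line bundle and of a Θ-stratification.

## Introduction

The purpose of this article is to show that the classical tests for compactness of moduli of bundles suffice to construct moduli spaces for general algebraic stacks (Theorem 2.5).

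Three facts are basic for semistable bundles on a curve. Families have limits. Two limits of a family differ by a sequence of elementary modifications, as in Langton's work [La]. Two filtrations of a single bundle can be refined against each other, as in the Jordan–Hölder theorem. Heinloth [He] expressed the first two facts on stacks by his notion of an *almost proper* stack. Given a line bundle that is nef on exceptional lines, he deduced that the stable locus is separated.

The general existence theorem is due to Alper, Halpern-Leistner and Heinloth [AHH1]. It requires two filling conditions in codimension two, S-completeness and Θ-reductivity. Both have to be checked for families whose generic member is an arbitrary point of the stack. For semistable loci, Halpern-Leistner [HL] derives them from two monotonicity conditions of the same kind. The survey [AHL] describes the present state of this method.

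Our main result is that much less has to be checked. S-completeness is equivalent to Langton's connectedness property for *general* points together with the Jordan–Hölder property for *single objects*. If limits exist, it implies Θ-reductivity. Thus an almost proper stack has a proper good moduli space exactly when it satisfies a condition on its geometric points, and on such a stack the two conditions of [AHH1] are equivalent to each other (Corollary 2.6).

As an application we treat the strictly semistable points under Heinloth's numerical hypothesis (Theorem 3.3). No norm, Θ-monotonicity or Θ-stratification is needed. We also show that Langton's connectedness property passes to the open stratum of a Θ-stratification (Theorem 3.5). This is the uniqueness statement that accompanies the semistable reduction theorem of [AHH1].

The implications between the valuative conditions in Theorem 2.5 hold in every characteristic. To pass from them to a moduli space we use [AHH1], so in positive characteristic this last step assumes local reductivity. We obtain algebraic spaces and prove nothing about projectivity.

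Several ideas are borrowed. The relation between S-completeness and Cartan decompositions is from [AHH2], and torus charts are from [AHR] and [HL]. Convexity along exceptional chains is Heinloth's argument. Characterizing good limits by minimizing a degree is familiar from geometric invariant theory and K-stability, see for example [WX]. An earlier criterion involving closures of single points is in [AFS]; it has an additional hypothesis on étale charts.

Section 1 introduces the conditions and translates them into statements about a groupoid. Section 2 proves the criterion, and Section 3 contains the applications. Two appendices supply the facts on valued fields and on charts.

## 1. Elementary modifications in terms of stacks

We work over an algebraically closed field $k$. All stacks are algebraic, locally of finite type over $k$, and have affine diagonal. We put $\Theta=[\mathbb A^1/\mathbb G_m]$.

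The letter $R$ denotes a complete discrete valuation ring over $k$, with uniformizer $\pi$, algebraically closed residue field $\kappa$ and fraction field $K$. We write $F=\overline K$, with valuation ring $O$ and valuation $v\colon F^*\to\mathbb Q$. The ring $O$ is the union of the finite extensions of $R$, and *enlarging* $R$ means passing to one of these.

### 1.1. Motivation: The Cartan decomposition

Two flags in a vector space have a common adapted basis. The same is true for two lattices in $K^n$, by the Cartan decomposition. We will deduce the analog of the second statement from the analog of the first. To do so we move one lattice along a segment and show that the existence of a common basis is an open and closed condition, as in the proof of the Cartan–Hadamard theorem.

### 1.2. The three conditions

A *filtration* of a geometric point $x$ of a stack $\mathcal X$ is a morphism $f\colon\Theta\to\mathcal X$ with an isomorphism $f(1)\cong x$. Two filtrations of $x$ glue to a morphism $\Theta^2\setminus0\to\mathcal X$. We say that they *commute* if this morphism extends to $\Theta^2$.

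A *limit* of $x\in\mathcal X(F)$ is a point $b\in\mathcal X(O)$ with $b_F\cong x$. Its special point is denoted by $\bar b$. A *modification* $\varphi\colon b\to b'$ between points of $\mathcal X(O)$ is an isomorphism $b_F\cong b'_F$. Put
$$\overline{\mathrm{ST}}_R=[\operatorname{Spec}(R[s,t]/(st-\pi))/\mathbb G_m],$$
where $s,t$ have weights $1,-1$. A modification defined over $R$ is the same as a morphism $\overline{\mathrm{ST}}_R\setminus 0\to\mathcal X$, with $b$ placed on $\{s\ne0\}$.

We call the modification *elementary* if this morphism extends to $\overline{\mathrm{ST}}_R$ after enlarging $R$. The two axes then define filtrations of $\bar b$ and $\bar b'$. The image of $0$ is called the *centre*.

**Definition 1.1.** We consider the following conditions on $\mathcal X$.

- **(L)** There is a dense open $\mathcal U\subset\mathcal X$ such that every modification with generic point in $\mathcal U$ is a composite of elementary modifications.
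- **(J)** Any two filtrations of a geometric point commute.
- **(E)** If $f\colon\Theta_F\to\mathcal X$ is such that $f(1)$ has a limit, then $f(0)$ has a limit.

We say that *limits exist* if every point of every $\mathcal X(F)$ has a limit. This implies (E).

Recall that $\mathcal X$ is *S-complete*, respectively *Θ-reductive*, if for all discrete valuation rings morphisms to $\mathcal X$ extend over the closed point of $\overline{\mathrm{ST}}_R$, respectively of $\Theta_R$.

**Lemma 1.2.** *Let $\mathcal Z$ be one of $\overline{\mathrm{ST}}_R$, $\Theta_R$, $\Theta^2_\kappa$.*

1. *An isomorphism over $\mathcal Z\setminus0$ between two morphisms $\mathcal Z\to\mathcal X$ extends uniquely to $\mathcal Z$.*
2. *A morphism $\mathcal Z\setminus0\to\mathcal X$ extends to $\mathcal Z$ if its pull-back to some faithfully flat quasi-compact cover of $\mathcal Z$ extends.*

*Proof.* Functions on $\mathcal Z$ extend uniquely over $0$, and this property is preserved by flat base change. As the diagonal of $\mathcal X$ is affine, isomorphisms extend uniquely as well. This gives (1), and it gives the descent datum for (2). The latter is effective by [LMB, Corollaire 10.7]. ∎

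The proof applies to any discrete valuation ring. An extension of such rings induces faithfully flat morphisms of the test spaces. Hence both conditions can be tested on our rings $R$, and $\mathcal X$ is S-complete if and only if every modification is elementary.

### 1.3. Torus charts

A *chart* is a smooth affine morphism $p\colon[Y/T]\to\mathcal X$, where $T$ is a torus and $Y$ is affine of finite type. It is *full* if every morphism $(B\mathbb G_m^n)_\kappa\to\mathcal X$, with $n\geq 0$ and $\kappa$ algebraically closed, lifts to it. Every stack of finite type has a full chart (Proposition B.1).

**Lemma 1.3.** *Let $\mathcal Z$ be $(\Theta^n\times B\mathbb G_m^m)_\kappa$ or $\overline{\mathrm{ST}}_R$, and let $\mathcal Z\to\mathcal X$ be a morphism. Any lift to a chart over the closed point of $\mathcal Z$ extends to $\mathcal Z$. For $\overline{\mathrm{ST}}_R$ the same holds for a lift given over one of the axes.*

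*Proof.* Write $\mathcal Z=[\operatorname{Spec}B/D]$ with $D$ a torus, and let $I$ be the ideal of the given closed substack. The chart pulls back to a smooth graded $B$-algebra $B'$. We are given a graded homomorphism $B'\to B/I$. By smoothness and exactness of $D$-invariants it lifts successively to all $B/I^j$. In each of our cases every graded piece satisfies $B_\chi=\varprojlim(B/I^j)_\chi$, so we obtain $B'\to B$. ∎

A filtration in $[Y/T]$ is given by a point $y$ and a cocharacter $\lambda$ for which $\lim_{t\to0}\lambda(t)y$ exists. A morphism $\overline{\mathrm{ST}}_R\to[Y/T]$ is given by $y\in Y(R)$ and a cocharacter $\lambda$ with $\lambda(\pi)y\in Y(R)$. Both statements follow by evaluating semi-invariant functions on $Y$.

Fix a full chart, and let $G=Y\times_{\mathcal X}Y$. This is an affine groupoid of finite type over $Y$. For $g\in T$ and $y\in Y$ we denote by $[g]$ the arrow $y\to gy$.

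As $O$ is strictly henselian, every $O$-point of $\mathcal X$ lifts to $Y$. So modifications are represented by arrows $\varphi\in G(F)$ with source and target in $Y(O)$. We call $\varphi$ *toric* if
$$\varphi=\alpha\circ[g]\circ\beta\qquad\text{with }\alpha,\beta\in G(O),\ g\in T(F).$$

**Lemma 1.4.** *A modification is elementary if and only if it is toric.*

*Proof.* An extension to $\overline{\mathrm{ST}}_R$ lifts to the chart by Lemma 1.3, so an elementary modification is toric. Conversely, after enlarging $R$ we can write $g=g_0\lambda(\pi)$ with $g_0\in T(R)$ and absorb $g_0$ into $\alpha$. ∎

Being toric is a first-order condition, and it makes sense over any algebraically closed valued field. We can therefore use the transfer principle of Appendix A.

The next lemma says that a short modification is determined by its filtration.

**Lemma 1.5.** *Let $[Y_i/T_i]\to\mathcal X$, $i=1,2$, be charts. Let $y_i\in Y_i(O)$, and let $\alpha$ be an isomorphism between their images in $\mathcal X(O)$. Suppose that cocharacters $\lambda_i$ define filtrations of $\bar y_i$, and that $\bar\alpha$ extends to an isomorphism of the resulting filtrations in $\mathcal X$. Then*
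$$\alpha(c):=[\lambda_2(c)]\circ\alpha\circ[\lambda_1(c)]^{-1}$$
*is an $O$-point of $Y_1\times_{\mathcal X}Y_2$ whenever $v(c)>0$ is sufficiently small.*

*Proof.* The scheme $Y_1\times_{\mathcal X}Y_2$ is affine of finite type, and the coordinates of $\alpha(t)$ lie in $O[t,t^{-1}]$. By assumption their reductions lie in $\kappa[t]$. So the finitely many coefficients of negative powers of $t$ have positive valuation. ∎

### 1.4. Equivariant blow ups

A stack is *almost proper* [He, Definition 2.3] if it satisfies the existence part of the valuative criterion and every modification extends to an equivariant blow up $[\Sigma/\mathbb G_m]$ of $\overline{\mathrm{ST}}_R$ supported at $0$. By [He, Lemma 2.1] we may assume that $\Sigma$ is obtained by repeatedly blowing up fixed points.

The special fibre of $\Sigma$ is then a chain $D_0,\dots,D_{n+1}$, where $D_0$ and $D_{n+1}$ are the strict transforms of $\{t=0\}$ and $\{s=0\}$. Put $w_i=(\operatorname{ord}_{D_i}s,\operatorname{ord}_{D_i}t)$ and normalize $v(\pi)=1$.

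For $c\in F$ with $0\le v(c)\le1$, the point $(s,t)=(c,\pi/c)$ lifts to $\Sigma(O)$ and defines a limit $b_c$. We have $b_1=b$ and $b_\pi=b'$. If $(v(c),1-v(c))$ lies in the cone spanned by $w_i$ and $w_{i+1}$, the lift lies in the standard invariant affine neighbourhood of $D_i\cap D_{i+1}$.

Two such lifts in the same affine scheme differ by an element of $\mathbb G_m(F)$, hence by an elementary modification. This proves:

**Lemma 1.6.** *A modification that extends to an equivariant blow up is a composite of elementary modifications. In particular almost proper stacks satisfy* (L).

## 2. A criterion for the existence of moduli spaces

In this section $\mathcal X$ is of finite type, and we fix a full chart with groupoid $G$.

### 2.1. Composing elementary modifications

**Proposition 2.1.** *If $\mathcal X$ satisfies* (J), *then a composite of elementary modifications is elementary.*

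*Proof.* Let $\psi\colon b_0\to b$ and $\varphi\colon b\to b'$ be elementary. We may assume that $b$ is represented by $y\in Y(R)$ and that $\varphi=[\lambda(\pi)]$.

For a semi-invariant function $a$, the number $v(a(\lambda(c)y))$ is an affine function of $v(c)$. Hence $\lambda(c)y\in Y(O)$ for $0\le v(c)\le v(\pi)$. For these $c$ put $\psi_c=[\lambda(c)]\circ\psi$.

Whether $\psi_c$ is toric depends only on $v(c)$. Apply Lemma A.1 to the scheme of all decompositions $\psi_c=\alpha[g]\beta$. It shows that the set of $v(c)$ for which $\psi_c$ is toric is a finite union of closed intervals. This set contains $0$, and we have to show that its maximum is $v(\pi)$.

Suppose not. Replace $\psi$ by $\psi_c$ and $y$ by $\lambda(c)y$, where $v(c)$ is the maximum. It then suffices to show that $\psi_c$ is toric for small $v(c)>0$.

After enlarging $R$, the modification $\psi$ extends to $\Psi\colon\overline{\mathrm{ST}}_R\to\mathcal X$. The axis through $\bar b$ gives a filtration $f$ of $\bar b$. A second filtration $f'$ is given by $t\mapsto\lambda(t)\bar y$. By (J) these extend to $\Theta^2_\kappa$, and by Lemma 1.3 the extension lifts to the chart. Thus $f$ and $f'$ lift to filtrations of one and the same point of $[Y/T]$.

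Using Lemma 1.3 again, we lift $\Psi$ compatibly with the chosen lift of $f$. We obtain $z\in Y(R)$, an arrow $\alpha\colon z\to y$ in $G(R)$, and a decomposition
$$\psi=\alpha\circ[\nu(\pi)]\circ\beta,\qquad\beta\in G(R).$$
The lift of $f'$ is a filtration of $\bar z$, given by a cocharacter $\mu$, and $\bar\alpha$ identifies its image with $f'$.

By Lemma 1.5, the arrow $\alpha(c)=[\lambda(c)]\,\alpha\,[\mu(c)]^{-1}$ lies in $G(O)$ for small $v(c)>0$. Therefore
$$\psi_c=\alpha(c)\circ[\mu(c)\nu(\pi)]\circ\beta$$
is toric. ∎

### 2.2. From general points to all points

We will use the rings $\tilde O\subset O_\epsilon\subset\tilde F=\overline{F((\epsilon))}$ of Appendix A. Here $O_\epsilon$ is the $\epsilon$-adic valuation ring, and $\tilde O$ is the preimage of $O$ under the residue map $O_\epsilon\to F$.

**Proposition 2.2.** *Let $\mathcal U\subset\mathcal X$ be open and dense. If all modifications with generic point in $\mathcal U$ are elementary, then $\mathcal X$ is S-complete.*

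*Proof.* Let $\varphi\in G(F)$ be a modification. The preimage $G_{\mathcal U}$ of $\mathcal U$ is dense in $G$, because $G\to\mathcal X$ is smooth. Hence there is an arc $\tilde\varphi\in G(F[[\epsilon]])$ through $\varphi$ with generic point in $G_{\mathcal U}$.

The source and target of $\tilde\varphi$ reduce to points of $Y(O)$, so they lie in $Y(\tilde O)$. By transfer,
$$\tilde\varphi=\alpha\circ[g]\circ\beta\qquad\text{with }\alpha,\beta\in G(\tilde O),\ g\in T(\tilde F).$$

We claim that $g\in T(O_\epsilon)$. Choose a finite extension $R_1$ of $F[[\epsilon]]$, with uniformizer $\varpi$, over which everything is defined. Write $g=g_0\lambda(\varpi)$ with $g_0\in T(R_1)$. The cocharacter $\lambda$ defines a morphism $\overline{\mathrm{ST}}_{R_1}\to[Y/T]$.

The arrows $\tilde\varphi,\alpha,\beta$ lie in $G(R_1)$, hence so does $[g]$. So away from $0$ the composite $\overline{\mathrm{ST}}_{R_1}\to\mathcal X$ factors through $\operatorname{Spec}R_1$. By Lemma 1.2 it does so everywhere. Thus $\lambda$ maps trivially to the automorphism group of the centre. Since the chart is representable, $\lambda$ is trivial. This proves the claim.

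We can now reduce the decomposition along $O_\epsilon\to F$. This map sends $\tilde O$ to $O$, so $\varphi$ is toric. ∎

### 2.3. Extending filtrations

The following construction turns a filtration of the generic point into a modification.

**Lemma 2.3.** *Let $b\in\mathcal X(O)$, and let $f$ be a filtration of $b_F$ such that $f(0)$ has a limit. Then the natural isomorphism $\varphi_f\colon f(1)\cong f(\epsilon)$ over $\tilde F$ is a modification of $b$ with respect to $\tilde O$.*

*Proof.* Represent the limit of $f(0)$ by $z\in Y(O)$. By smoothness, the point $f(\epsilon)\in\mathcal X(F[[\epsilon]])$ lifts to an arc in $Y$ through $z$. This arc lies in $Y(\tilde O)$. ∎

**Proposition 2.4.** *If $\mathcal X$ is S-complete and satisfies* (E), *then it is Θ-reductive.*

*Proof.* A morphism $\Theta_R\setminus0\to\mathcal X$ consists of $b\in\mathcal X(R)$ and a filtration $f$ of $b_K$. By (E), Lemma 2.3 and transfer, $\varphi_f$ is toric with respect to $\tilde O$.

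Choose $R_1$ and $\varpi$ as in the previous proof, and let $N$ be the ramification index of $R_1$ over $F[[\epsilon]]$. Then
$$\varphi_f=\alpha\circ[\lambda(\varpi)]\circ\beta,$$
where $\alpha\in G(R_1)$, and $\beta\in G(\tilde O)$ is an arrow from a lift of $b$ to a point $y\in Y(\tilde O)$.

Regard $\varphi_f$ as a modification over $R_1$. It has two extensions to $\overline{\mathrm{ST}}_{R_1}$. One is defined by $(y,\lambda)$. The other is the composite of $f$ with the morphism $\overline{\mathrm{ST}}_{R_1}\to\Theta_F$ given by $s^N$. By Lemma 1.2 the two extensions are isomorphic.

Restrict them to the axis $\{t=0\}$, and let $y_0\in Y(O)$ and $\beta_0\in G(O)$ be the reductions of $y$ and $\beta$. We find that $\beta_0$ identifies the filtration $s\mapsto f(s^N)$ with $s\mapsto\lambda(s)y_0$.

The morphism $s\mapsto\lambda(s)y_0$ to $Y$ is defined on $\mathbb G_{m,O}$ and on $\mathbb A^1_F$. Since $Y$ is affine and $O[s^{\pm1}]\cap F[s]=O[s]$, it is defined on $\mathbb A^1_O$. So our original morphism extends after pull-back along the faithfully flat cover $\mathbb A^1_O\to\Theta_R$ given by $s^N$. We conclude by Lemma 1.2. ∎

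### 2.4. An existence result for good moduli spaces

We recall [AHH1, Theorems A and 5.4] in our setting. In characteristic 0, a stack of finite type has a separated good moduli space if and only if it is S-complete and Θ-reductive. This space is proper if and only if the stack satisfies the existence part of the valuative criterion. By transfer, the latter means that limits exist.

The same statements hold for adequate moduli spaces in any characteristic if the stack is *locally reductive*. This means that every closed point has an étale neighbourhood $[\operatorname{Spec}A/\mathrm{GL}_n]$ inducing an isomorphism on its stabilizer.

**Theorem 2.5.** *Let $\mathcal X$ be an algebraic stack of finite type over $k$ with affine diagonal.*

1. *$\mathcal X$ is S-complete if and only if it satisfies* (L) *and* (J).
2. *If $\mathcal X$ is S-complete, then it is Θ-reductive if and only if it satisfies* (E).
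3. *Let $\operatorname{char}k=0$. Then $\mathcal X$ has a separated good moduli space if and only if it satisfies* (L), (J) *and* (E). *It has a proper good moduli space if and only if it satisfies* (L) *and* (J) *and limits exist.*

*For locally reductive stacks,* (3) *holds in any characteristic with adequate moduli spaces.*

*Proof.* Conditions (L) and (J) imply S-completeness by Propositions 2.1 and 2.2. Conversely, S-completeness implies (L). It also implies (J): for $R=\kappa[[\pi]]$ the morphism $(s,t)\colon\overline{\mathrm{ST}}_R\to\Theta^2_\kappa$ is faithfully flat and the preimage of $0$ is $0$, so Lemma 1.2 applies. This proves (1).

Θ-reductivity implies (E), and the converse in (2) is Proposition 2.4. The remaining statements follow from the theorem just recalled. ∎

**Corollary 2.6.** *Let $\mathcal X$ be as above, and let $\operatorname{char}k=0$.*

1. *$\mathcal X$ has a proper good moduli space if and only if limits exist and $\mathcal X$ is S-complete. It suffices to test S-completeness on families with generic point in a dense open substack.*
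2. *If $\mathcal X$ is almost proper, the following are equivalent:* (J), *Θ-reductivity, S-completeness, and the existence of a proper good moduli space.*

*Proof.* In view of Theorem 2.5, Proposition 2.2 and Lemma 1.6, it remains to see that Θ-reductivity implies (J). Apply Lemma 1.2 to the faithfully flat morphism $\Theta_{\kappa[[\pi]]}\to\Theta^2_\kappa$ given by $\pi$ in the second factor. ∎

### 2.5. Examples

None of the three conditions can be omitted.

- The stack $[\mathbb P^1/\mathbb G_m]$ is almost proper, but the two standard filtrations of its open point do not commute.
- The stack $B\mathbb G_a$ satisfies (J) and limits exist, but (L) fails. A class in $F/O$ defines a modification that is elementary only if the class is zero.
- The stack $(\mathbb P^1\times\Theta)\setminus\{(0,0)\}$ is S-complete but does not satisfy (E). It contains $\mathbb P^1$ as a dense open substack. So the existence of limits, unlike (L), cannot be tested on general points.

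## 3. Semistable points

### 3.1. The setup

Let $\mathcal L$ be a line bundle on a stack $\mathcal M$, which need not be quasi-compact. We use the sign convention of [He]. For a filtration $f$, the invariant rational section of $f^*\mathcal L$ vanishes at $0$ to order $-\operatorname{wt}(f^*\mathcal L)$.

A geometric point is *semistable* if all its filtrations have weight $\le0$. Here we include filtrations with $f(0)\cong f(1)$. A filtration of positive weight is called *destabilizing*. We assume the following.

- **(N)** There is a dense open $\mathcal U\subset\mathcal M$ such that every modification with generic point in $\mathcal U$ extends to an equivariant blow up of $\overline{\mathrm{ST}}_R$, supported at $0$, on whose exceptional curves $\mathcal L$ has degree $\ge0$.
- **(B)** $\mathcal M$ is covered by quasi-compact open substacks $\mathcal M'$ such that every unstable point of $\mathcal M'$ has a destabilizing filtration inside $\mathcal M'$.

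For $\mathcal U=\mathcal M$, condition (N) is Heinloth's condition that $\mathcal L$ be nef on exceptional lines. He verifies it for quotients of proper schemes and for stacks of reductive and parahoric torsors [He, Propositions 2.9, 2.10, 3.3]. Condition (B) is automatic for stacks of finite type.

### 3.2. The degree of a modification

Given $\varphi\colon b\to b'$, choose generators $e$ of $b^*\mathcal L$ and $e'$ of $b'^*\mathcal L$. Write $\varphi(e)=ue'$ and put $\deg\varphi=v(u)$. The degree is additive under composition. If $\mathcal L$ is trivialized on an affine atlas, then $u$ is a unit on the corresponding groupoid.

**Lemma 3.1.** *Suppose that $\varphi$ extends to $[\Sigma/\mathbb G_m]$ as in Section 1.4, and that $\mathcal L$ has non-negative degree on $D_1,\dots,D_n$. Then $\deg(b\to b_c)$ is a convex function of $v(c)$. Its initial slope is $-\operatorname{wt}(f^*\mathcal L)$, where $f$ is the filtration of $\bar b$ given by $D_0$.*

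*Proof.* The generator $e$ defines an invariant rational section of $\mathcal L$ on $\Sigma$, with divisor $\sum a_iD_i$ and $a_0=0$. Let $a$ be the piecewise linear function on the quadrant with $a(w_i)=a_i$. Then $\deg(b\to b_c)=a(v(c),1-v(c))$.

For $1\le i\le n$ we have
$$w_{i-1}+w_{i+1}+(D_i^2)w_i=0,\qquad a_{i-1}+a_{i+1}+(D_i^2)a_i=\deg(\mathcal L|_{D_i})\geq0.$$
So $a$ is convex. The first coordinate of $w_1$ is $1$, so the initial slope is $a_1$. This is the order of vanishing of $e|_{D_0}$ at the origin. ∎

**Lemma 3.2.** *Assume* (N), *and let $b\in\mathcal M(O)$.*

1. *If $\bar b$ is semistable, then every modification of $b$ has degree $\ge0$. The same holds over every extension of the valued field $F$.*
2. *If $\bar b$ has a destabilizing filtration in a quasi-compact open $\mathcal M'$, then $b$ has a modification of negative degree in $\mathcal M'$.*

*Proof.* (1) If the generic point lies in $\mathcal U$, this follows from Lemma 3.1.

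For an arbitrary modification $\varphi$, choose an affine atlas of a quasi-compact open containing it, and trivialize $\mathcal L$ on this atlas. Take an arc $\tilde\varphi$ as in the proof of Proposition 2.2. With respect to $\tilde O$ it has the same degree and the same special points as $\varphi$, and its generic point lies in $\mathcal U$. By transfer there is a modification with these properties over $F$. Hence $\deg\varphi\geq0$. The last assertion follows by transfer.

(2) Lift the filtration $f$ to a pair $(\bar y,\lambda)$ in a full chart of $\mathcal M'$, and lift $b$ to $y\in Y(O)$ with reduction $\bar y$. After a sufficiently ramified extension of $R$ we have $\lambda(\pi)y\in Y(R)$. By Lemma 3.1 with $n=0$, this modification has degree $-\operatorname{wt}(f^*\mathcal L)\,v(\pi)<0$. ∎

### 3.3. Conclusion for line bundles

**Theorem 3.3.** *Suppose that $(\mathcal M,\mathcal L)$ satisfies* (N), (B) *and* (E).

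1. *The semistable points form an open substack $\mathcal M^{ss}$. A semistable point that has a limit has a semistable limit.*
2. *$\mathcal M^{ss}$ satisfies* (L) *and* (E).
3. *Let $\mathcal X\subset\mathcal M^{ss}$ be open, closed and quasi-compact. Then $\mathcal X$ is S-complete and Θ-reductive if and only if it satisfies* (J). *This is the case if the blow ups in* (N) *can be chosen so that $\mathcal L$ has positive degree on every exceptional curve.*

*In characteristic 0 such an $\mathcal X$ therefore has a separated good moduli space if and only if it satisfies* (J). *This space is proper if limits exist in $\mathcal M$.*

*Proof.* **Openness.** Take a full chart $[Y/T]$ of an open $\mathcal M'$ as in (B). The attracting scheme of a cocharacter $\lambda$, together with its retraction to the fixed locus, depends only on the signs of $\lambda$ on finitely many characters. The weight of $\lambda$ on $\mathcal L$ is locally constant on the fixed locus. By Lemma 1.3 the unstable locus of $\mathcal M'$ is thus a finite union of images of components of attracting schemes. So it is constructible.

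It remains to show that semistability is preserved under generization. Let $b\in\mathcal M(R)$ with $\bar b$ semistable, and suppose that $f$ destabilizes $b_F$. By (E) we can form $\varphi_f$ as in Lemma 2.3. Its $\epsilon$-adic degree is $-\operatorname{wt}(f^*\mathcal L)<0$, so its degree with respect to $\tilde O$ is also negative. This contradicts Lemma 3.2(1).

**Semistable limits.** Let $b\in\mathcal M'(O)$ with $b_F$ semistable. By Lemma A.1, the set $\Delta$ of degrees of modifications of $b$ inside $\mathcal M'$ is a finite union of closed intervals.

Suppose that $\Delta$ is not bounded below. By transfer there is a modification over $\tilde O$ of degree less than $-v(\epsilon)$. With respect to $O_\epsilon$, this is a modification of negative degree of the constant family $b_F$. That contradicts Lemma 3.2(1) for the ring $F[[\epsilon]]$.

So $\Delta$ has a minimum. A limit attaining it is semistable, by (B) and Lemma 3.2(2). This proves (1), and (E) for $\mathcal M^{ss}$ follows.

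**Condition (L).** Let $\varphi\colon b\to b'$ be a modification in $\mathcal M^{ss}$ with generic point in $\mathcal U$. Applying Lemma 3.2(1) to $\varphi$ and to $\varphi^{-1}$ gives $\deg\varphi=0$. The convex function of Lemma 3.1 has non-negative initial slope and vanishes at both ends. Hence it is zero.

Consequently all modifications of any $b_c$ have degree $\ge0$, and every $\bar b_c$ is semistable by Lemma 3.2(2). These points include the images of all fixed points of $\Sigma$. Since $\mathcal M^{ss}$ is open, all of $[\Sigma/\mathbb G_m]$ maps to it. Now (L) follows from Lemma 1.6.

**Part (3).** The equivalence follows from Theorem 2.5. In the previous step all $a_i$ vanish, so $\mathcal L$ has degree $0$ on every exceptional curve. Under the positivity assumption the original blow up therefore has no exceptional curves. It is then finite and birational over a regular scheme, hence an isomorphism. So $\mathcal X$ is S-complete by Proposition 2.2. ∎

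### 3.4. The example of Θ-stratifications

Here $\operatorname{char}k=0$. Recall from [HL] that a *Θ-stratum* in $\mathcal M$ is a union $\mathcal S$ of connected components of $\operatorname{Map}(\Theta,\mathcal M)$ such that evaluation at $1$ is a closed immersion $\mathcal S\to\mathcal M$. So each point of $\mathcal S$ carries a canonical filtration.

**Proposition 3.4.** *Let $\mathcal S\subset\mathcal M$ be a Θ-stratum. If a modification in $\mathcal M\setminus\mathcal S$ is a composite of elementary modifications in $\mathcal M$, then it is such a composite in $\mathcal M\setminus\mathcal S$.*

*Proof.* We may extend $k$ to $\kappa$. An elementary modification whose centre is not in $\mathcal S$ avoids $\mathcal S$. We will push the other steps of the chain out of $\mathcal S$ along the canonical filtrations.

**Step 1: adapted charts.** This is a variant of the charts used in [AHH1, §6]. Consider a step whose centre $B\mathbb G_m\to\mathcal M$ lies in $\mathcal S$. The centre then extends to $B\mathbb G_m\times\Theta\to\mathcal M$. Let $x$ be the image of the closed point and $H=\operatorname{Aut}(x)$. Let $T\subset H$ be the image of $\mathbb G_m^2$, and let $\lambda$ be the cocharacter coming from $\Theta$.

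The filtration of $x$ defined by $\lambda$ lies in $\mathcal S$. Hence all of $H$ preserves it, and $\lambda$ has non-negative weights on $\operatorname{Lie}H$.

By [AHR, Theorem 1.2] there is a chart $[Y/T]\to\mathcal M$ with a fixed point $w$, whose fibre over $BH$ is $BT$. Let $Y^+\subset Y$ be the attracting scheme of $\lambda$. The morphism $Y\to\mathcal M$ has relative tangent space $\operatorname{Lie}H$ at $w$. By the deformation argument of Lemma 1.3, the morphism $Y^+\to\operatorname{Map}(\Theta,\mathcal M)$ is smooth. Its relative tangent space at $w$ is the part of $\operatorname{Lie}H$ of non-negative weight, which is all of it.

Thus near $w$ the closed immersion $Y^+\subset Y\times_{\mathcal M}\mathcal S$ is a morphism of smooth $\mathcal S$-schemes of the same relative dimension. So it is an isomorphism near $w$. After inverting an invariant function that is non-zero at $w$, we may assume that $Y^+$ is the preimage of $\mathcal S$ and that $\lambda$ gives the canonical filtration at all its points.

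By Lemma 1.3 the centre lifts to this chart, and so does our step. Say it lifts to $y\to\nu(\pi)y$.

**Step 2: leaving the stratum.** Choose semi-invariant generators $h_j$ of the ideal of $Y^+$, of $\lambda$-weights $-m_j<0$. For $z\in Y(O)$ with generic point outside $Y^+$, put
$$\sigma(z)=\min_j v(h_j(z))/m_j.$$
For $v(c)\geq0$, the point $\lambda(c)z$ lies in $Y(O)$ if and only if $v(c)\le\sigma(z)$. In that case its special point lies in $\mathcal S$ if and only if $v(c)<\sigma(z)$.

We call $\lambda(c)z$ with $v(c)=\sigma(z)$ the *exit* of $z$. A limit whose special point is outside $\mathcal S$ is its own exit.

Along the segment $z=\nu(c)y$, the function $\sigma$ is piecewise affine in $v(c)$. On each piece one fixed $h_j$ is a unit at all exits. The exits at the two ends of such a piece differ by an element of $T(F)$ and lie in the invariant affine scheme $\{h_j\neq0\}$. So they are related by an elementary modification in $\mathcal M\setminus\mathcal S$.

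**Step 3: the exit is independent of the chart.** Let $z_1,z_2$ lift the same limit to two adapted charts, and define $\alpha(c)$ as in Lemma 1.5. By Lemma A.1, the values $v(c)\geq0$ for which $\alpha(c)$ is integral form a finite union of closed intervals. This set contains $0$ and is bounded by the $\sigma(z_i)$.

At its maximum the two limits $\lambda_i(c)z_i$ are isomorphic. If their special point were in $\mathcal S$, both $\lambda_i$ would define its canonical filtration, and Lemma 1.5 would contradict maximality. So both limits are the exits.

The chains of Step 2 therefore fit together to give the required chain. ∎

**Theorem 3.5.** *Let $\operatorname{char}k=0$. Let $\mathcal M$ be the union of open substacks $\mathcal M_0\subset\mathcal M_1\subset\cdots$ such that each $\mathcal M_i\setminus\mathcal M_{i-1}$ is the support of a Θ-stratum in $\mathcal M_i$. If $\mathcal M$ satisfies* (L), *then so does $\mathcal M_0$.*

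*In particular, if $\mathcal M$ is almost proper and $\mathcal M_0$ is quasi-compact, then $\mathcal M_0$ has a proper good moduli space if and only if it satisfies* (J).

*Proof.* Any chain of elementary modifications lies in some $\mathcal M_i$. So the first assertion follows from Proposition 3.4 by descending induction. By the semistable reduction theorem [AHH1, Theorem 6.5], a point of $\mathcal M_0$ that has a limit in $\mathcal M$ has one in $\mathcal M_0$. Now apply Lemma 1.6 and Theorem 2.5. ∎

## Appendix A: Basic results on valued fields

A *valued field* here is an algebraically closed field with a non-trivial valuation ring. We use two standard facts ([Ro], see also [HHM, §2.1]).

1. **Transfer.** A first-order statement with parameters in a valued field holds there if and only if it holds in a given extension of valued fields.
2. A definable subset of the value group is a finite union of points and intervals.

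Points of affine schemes of finite type are tuples of field elements. So these facts apply to statements about integral points of such schemes.

Let $\tilde F$ be an algebraic closure of $F((\epsilon))$. Its $\epsilon$-adic valuation ring $O_\epsilon$ has residue field $F$. The preimage $\tilde O\subset O_\epsilon$ of $O$ is a valuation ring. The valued field $(\tilde F,\tilde O)$ extends $(F,O)$, and in it $v(\epsilon)$ exceeds all values of $F^*$.

**Lemma A.1.** *Let $Z$ be an affine $F$-scheme of finite type, and let $u$ be a unit on $Z$. Let $Z^\circ\subset Z(F)$ be the set where finitely many given regular functions take values in $O$. Then $v(u(Z^\circ))$ is a finite union of closed intervals in $\mathbb Q$, possibly unbounded or reduced to points, whose finite endpoints are rational.*

*Proof.* By (2) we only need to show that a finite endpoint $\gamma$ of one of the intervals is attained. Choose an extension $(F',O')$ whose value group contains a non-zero infinitesimal element. By transfer there is $z\in Z(F')$ that satisfies the integrality conditions and has $v(u(z))$ infinitesimally close to $\gamma$.

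Divide the value group by its convex subgroup of infinitesimals. This gives a valuation ring $O''\supset O'$, and $(F',O'')$ is again an extension of $(F,O)$. For this valuation $z$ still satisfies the integrality conditions, and $v(u(z))=\gamma$. Apply transfer once more. ∎

## Appendix B: Existence of full charts

The following is essentially [HL, Lemma 4.4.6]. We include a proof of the form we need.

**Proposition B.1.** *Every stack $\mathcal X$ of finite type has a full chart.*

*Proof.* **Local charts.** Let $x\in\mathcal X(k)$ and let $T\subset H=\operatorname{Aut}(x)$ be a torus. We claim that there is a chart $[Y/T]\to\mathcal X$ with a fixed point $w$ lifting $BT\to\mathcal X$. For smooth $H$ this is [AHR, Theorem 1.2].

In general, shrink $\mathcal X$ so that $BH$ is closed, and embed $H$ in $\mathrm{GL}_n$. By Sumihiro's theorem the base point of $\mathrm{GL}_n/H$ has a $T$-stable affine neighbourhood $V$. The morphism $[V/T]\to BH$ is smooth, and its source is cohomologically affine. By [AHHR, Theorem 1.3] it is the restriction to $BH$ of a smooth morphism $\mathcal W\to\mathcal X$.

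The base point has the linearly reductive stabilizer $T$ in $\mathcal W$. So by [AHR, Theorem 1.1] it has an étale neighbourhood $([Y/T],w)$ with $Y$ affine.

Only finitely many subgroups $T'\subset T$ occur as stabilizers on $Y$. On $Y^{T'}$ the kernel of the homomorphism from $T'$ to the inertia of $\mathcal X$ is locally constant [SGA3, IX 6.8]. Hence the locus where $[Y/T]\to\mathcal X$ is not injective on stabilizers is closed, and it does not contain $w$. After inverting an invariant function, the morphism is representable. It is then affine, because a free torus action on an affine scheme has an affine quotient.

**Finiteness.** Let $\mathcal Z\subset\mathcal X$ be closed and irreducible. Spread out a maximal torus in the reduced automorphism group of a geometric generic point. This gives a variety $S$ dominating $\mathcal Z$ and a morphism $S\times BT\to\mathcal X$. After shrinking $S$, the torus $T$ is maximal in all fibres, by semicontinuity of the reductive rank [SGA3, XII 1.7].

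Take a local chart at some $s\in S(k)$. Its pull-back to $S\times BT$ is $[P/T]$, where $P\to S$ is smooth and has a fixed point over $s$. The fixed locus $P^T$ is smooth over $S$, so its image is a non-empty open subset of $S$.

Every torus in an automorphism group is conjugate into a maximal one. So this chart has the required lifting property at all geometric points of a non-empty open substack of $\mathcal Z$. By noetherian induction finitely many charts $[Y_i/T_i]$ suffice. Their disjoint union is $[Y/T]$, with $T=\prod T_i$ and $Y=\coprod_i\bigl(Y_i\times\prod_{j\neq i}T_j\bigr)$. ∎
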